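\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Obq}{\operatorname{Obs}^q}
\newcommand{\shObq}{\mathscr{O}bs^q}
\newcommand{\sL}{\mathscr L}
\newcommand{\sV}{\mathscr V}
\newcommand{\sT}{\mathscr T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbb A}
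\newcommand{\sD}{\mathsf D}
\newcommand{\dq}{\mathsf d}
\newcommand{\Ltop}{\Lambda^{\mathrm{top}}}
\newcommand{\BF}{\nabla^{\mathrm{BF}}}
\newcommand{\Qu}{\mathrm{Qu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title[The BV formalism and the geometry of the determinant line]{The Quillen Metric and the Bismut--Freed Connection in the Batalin--Vilkovisky Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rabinovich identified the Batalin--Vilkovisky observables of a family of massless free fermions with the determinant line bundle, and asked whether they also account for its Quillen metric and Bismut--Freed connection. We show that they do. For general families of free theories, with bosons, fermions and gauge symmetries, we give a necessary and sufficient condition for the observables to be quasi-isomorphic to a line bundle. With or without this condition, we construct a superconnection on the observables whose curvature is the scalar anomaly.
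\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family $D$ of Dirac operators over a manifold $B$ defines a family of massless free fermions. The Batalin--Vilkovisky (BV) formalism of \cite{Cos,CG} attaches to it a complex $\Obq$ of infinite-rank bundles over $B$, with sheaf of sections $\shObq$. Rabinovich \cite[Theorem 1.1]{Rab} constructed a quasi-isomorphism
\[
\Phi:\shObq\to\Gamma(\cdot,\Det D),\qquad \Phi(1)=\det D^+ .
\]
This recovers $\Det D$ as a smooth line bundle with a section. The local and global anomalies, however, are the curvature and holonomy of a connection on $\Det D$ \cite{Qu,BF1,BF2}. Rabinovich asked in \cite[\S1.1]{Rab} whether this connection and the Quillen metric come from structures on $\Obq$. We answer this question, and we determine exactly which free theories satisfy his theorem.

We first describe the setting; the details are in Section \ref{sec:families}. A family of free theories is a family of elliptic complexes $(\sL,Q)$ of linear observables on closed $n$-manifolds, with an invariant pairing of degree one. Besides its cohomological grading, $\sL=\sL_+\oplus\sL_-$ splits into commuting and anticommuting parts. The quantum observables are $\Obq=(\Sym\sL,\ \dq=\wh Q+\Delta)$, where a hat denotes extension as a derivation and $\Delta$ is the BV Laplacian. A \emph{free fermion} is a theory with $\sL_+$ in degree $-1$ and $\sL_-$ in degree $0$. We choose a Hermitian metric and a unitary connection $\nabla$ on $\sL$, and set
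\[
\sD=Q+Q^*,\qquad H=\sD^2,\qquad \nu(b)=\sum_i i\,\dim H^i(\sL_b,Q)_- .
\]
The base $B$ is connected throughout.

\begin{theorem}\label{thm:line}
For a family of free theories, the following are equivalent.
\begin{enumerate}
\item[(a)] The function $\nu$ is constant.
\item[(b)] $\shObq$ is quasi-isomorphic, as a complex of $C^\infty_B$-modules, to a shifted line bundle.
\item[(c)] $\shObq$ is locally quasi-isomorphic to a bounded complex of finite-rank bundles.
\end{enumerate}
When they hold, the lines $\Ltop H^\bullet(\sL_b,Q)_-$ form a smooth square root $\Pf Q$ of $\Det\sD$, with a distinguished section $\pf Q$. There is a deformation retraction over all of $B$, with projection
\[
\Phi:\Obq\to(\Pf Q)[-\nu],\qquad \Phi(1)=\pf Q .
\]
\end{theorem}

Every free fermion has $\nu=0$. As a square root of $\Det\sD$, the bundle $\Pf Q$ inherits a Quillen metric $\|\cdot\|_\Qu$ and a Bismut--Freed connection $\BF$. For the theory considered in \cite{Rab}, the data $(\Pf Q,\pf Q,\|\cdot\|_\Qu,\BF)$ are $\Det D$ with its usual section, metric and connection (Lemma \ref{lem:dirac}).

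To state the next result, fix $t>0$ and put $P_t=Q^*\int_0^te^{-sH}ds$. For a vector field $X$ on $B$, write $Q'=[\nabla_X,Q]$ and define
\begin{equation}\label{eq:conn}
\begin{aligned}
\nabla^q_X&=\wh\nabla_X+\tfrac12\,(P_tQ'-Q'P_t)^{\wedge}
+\tfrac12\,\kappa\big(e^{-tH}Q'+Q'e^{-tH}\big)+\theta_t(X),\\
\theta_t(X)&=-\tfrac12\LIM\int_\eps^t\Str\big(Q'Q^*e^{-sH}\big)\,ds .
\end{aligned}
\end{equation}
Here $\kappa(T)$ is multiplication by the kernel of $T$, regarded as a quadratic observable, and $\LIM$ is the renormalized limit as $\eps\to0$.

\begin{theorem}\label{thm:conn}
For every family of free theories, \eqref{eq:conn} is a connection on $\Obq$ which commutes with $\dq$. Moreover:
\begin{enumerate}
\item It extends to a superconnection $\bA_t=\dq+\nabla^q+\cdots$ whose square is the scalar two-form
\[
\bA_t^2=\tfrac12\operatorname{curv}(\Det\sD,\BF).
\]
The superconnections $\bA_t$, $t>0$, are conjugate to one another.
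\item If $\nu$ is constant, then $\Phi(\nabla^q_XO)=\BF_X\Phi(O)$ for every closed section $O$ of $\Obq$.
\end{enumerate}
\end{theorem}

For fermions we also recover the metric, and we can dispense with the higher terms of the superconnection. Fix an even integer $\ell\ge\max(n,2)$. Let $\|\cdot\|_\eps$ be the Fock norm on $\Obq$ associated with the Sobolev inner product
\begin{equation}\label{eq:sobolev}
(x,y)_\eps=\eps^{1/2}\big(x,(1+\eps H/\ell)^{\ell/2}y\big).
\end{equation}

\begin{theorem}\label{thm:fermion}
Consider a family of free fermions.
\begin{enumerate}
\item There is a finite linear combination $w_\eps$ of $\log\eps$ and negative powers of $\eps$, whose coefficients are fiber integrals of local densities, such that
\[
\|\Phi(O)\|_\Qu^2=\lim_{\eps\to0}\,e^{w_\eps(b)}\inf_{G}\|O+\dq G\|_\eps^2
\]
for all $b\in B$ and all $O\in\Obq_b$ of degree $0$.
\item If $n\ge1$, then $\nabla^q$ is homotopic to a connection on $\Obq$ which commutes with $\dq$ and whose curvature is exactly the scalar $\operatorname{curv}(\Pf Q,\BF)$.
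\end{enumerate}
\end{theorem}

Neither \eqref{eq:conn} nor the norms $e^{w_\eps/2}\|\cdot\|_\eps$ are defined using $\Phi$ or a spectral cutoff. They are given by the same formulas whether or not the kernel of $H$ jumps.

\subsection{Future directions}
The connection of Theorem \ref{thm:fermion}(2) depends on a nonlocal choice unless $\nabla$ is flat, and we do not prove an analogue for theories with bosons or gauge symmetries. The formula of Theorem \ref{thm:fermion}(1) is false for bosons (Remark \ref{rem:sharp}). For such theories Theorem \ref{thm:conn}(2) still determines the Quillen metric up to a constant factor, since the metric is parallel. We do not have a description of that factor in terms of $\Obq$.

\subsection{Organization of the paper}
Section \ref{sec:finite} develops the algebra in finite rank. Section \ref{sec:pf} constructs $\Pf Q$ with its metric and connection. Section \ref{sec:infinite} defines the observables in infinite rank, gives applications, and proves the three theorems. Two analytic lemmas are deferred to Appendix \ref{sec:app}.

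\subsection{Related work}
The closest work is \cite{Rab}; the anomaly over a formal base is treated in \cite{Rab2}. That the observables of a single free theory have one-dimensional cohomology is due to Gwilliam \cite{Gw}, who developed Costello's suggestion that BV quantization behaves like a determinant. Gwilliam and Haugseng \cite[\S4]{GH} prove invertibility for cotangent theories of graded vector bundles and over Artinian bases. They also show by example that it fails for general perfect complexes, although a constructible form of it survives. Theorem \ref{thm:line} identifies exactly when it fails for elliptic families. Pfaffian lines of Dirac operators are studied in \cite{Fr}, and their relation to Fock spaces in \cite{Bor}.

Differential forms on a parameter space have been combined with the BV Laplacian before; see \cite{CMR,Sev}. For acyclic bundles on a Riemann surface, Gui \cite{Gui} expresses the variation of analytic torsion as the expectation value of a current, and \cite{Zu} treats a fermionic version of his trace map. The idea behind \eqref{eq:conn} is the classical one that differentiating a path integral inserts the derivative of the action.

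Three of our tools are standard. The homotopy in Lemma \ref{lem:berezin} comes from the Koszul description of the Berezinian \cite{Man,Sev}. Lemma \ref{lem:reduce} is the free case of the renormalization group flow, or BV pushforward \cite{Cos,Gw,CM}. Lemma \ref{lem:trivial} adapts an argument of Dixmier and Douady \cite{DD}.

\subsection{Conventions}
\begin{itemize}
\item We work over $\mathbb C$. Hermitian products are antilinear in the first variable.
\item Graded objects have a degree in $\mathbb Z$ and a parity $|\cdot|$ in $\mathbb Z/2$. Only the parity produces signs, and all commutators are graded. Our parity is the sum of the two gradings of \cite{Rab}; the two sign rules give equivalent symmetric monoidal categories.
\item A $k$-form on $B$ has degree $k$ and parity $k$.
\item An element of an algebra also denotes left multiplication by that element.
\item A \emph{deformation retraction} consists of smooth bundle maps $\iota,\pi,\eta$, where $\iota$ and $\pi$ are cochain maps, $\pi\iota=1$, and $[\dq,\eta]=1-\iota\pi$.
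\end{itemize}

\section{Finite-dimensional free theories}\label{sec:finite}

\subsection{Quadratic operators}
Let $L\to B$ be a graded bundle of finite rank, with even and odd parts $L_+$ and $L_-$. Suppose that it has a nondegenerate symmetric pairing $\ip{\cdot,\cdot}$ which pairs $L^i_+$ with $L_-^{-1-i}$. The transpose of an operator is defined by
\[
\ip{Tx,y}=(-1)^{|T||x|}\ip{x,T^ty},
\]
so that $(TU)^t=(-1)^{|T||U|}U^tT^t$. We call $T$ \emph{symmetric} if $T^t=T$ and \emph{skew} if $T^t=-T$. A connection is skew if it preserves the gradings and the pairing.

On $\Sym L$, let $\wh T$ be the derivation extending $T$, and let $\partial_x$ be the derivation with $\partial_xy=\ip{x,y}$. For symmetric $W$, let $\Delta_W$ be the constant-coefficient second-order operator determined by $\Delta_W1=0$ and $[\Delta_W,x]=\partial_{Wx}$. The operators $\Delta_W$ commute with each other. The BV Laplacian is $\Delta=\Delta_1$.

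\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item $[\Delta_W,\wh T]=\Delta_{WT+(WT)^t}$. In particular, $\wh T$ commutes with $\Delta$ if and only if $T$ is skew.
\item There is an odd linear bijection $\kappa$, of degree $-1$, from skew operators to $\Sym^2L$ such that
\[
[\Delta,\kappa(T)]=\wh T+\tfrac12\Str T .
\]
\item If $A$ is a skew operator, or a covariant derivative for a skew connection, then $[\wh A,\kappa(T)]=(-1)^{|A|}\kappa([A,T])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) are homogeneous second-order operators with constant coefficients. On $xy$, both give $\ip{WTx,y}+(-1)^{|T||x|}\ip{Wx,Ty}$.

For (2), one computes $[\Delta,uv]=\wh T_{uv}+\ip{u,v}$, where
\begin{equation}\label{eq:Tuv}
T_{uv}\,x=(-1)^{|u|}u\ip{v,x}+(-1)^{|u||v|+|v|}v\ip{u,x}.
\end{equation}
This operator has supertrace $2\ip{u,v}$. The isomorphism $L\otimes L\to\operatorname{End}L$ given by $u\otimes v\mapsto(-1)^{|u|}u\ip{v,\cdot}$ carries the graded flip to $T\mapsto-T^t$. Hence $uv\mapsto T_{uv}$ is a bijection onto the skew operators, and we let $\kappa$ be its inverse.

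For (3), $k=[\wh A,\kappa(T)]$ is a quadratic element. Since $\wh A$ commutes with $\Delta$, the Jacobi identity shows that $[\Delta,k]$ is $(-1)^{|A|}\wh{[A,T]}$ plus a scalar. Now apply (2).
\end{proof}

We extend these operations to form-valued operators by
\[
(\alpha T)^t=\alpha T^t,\qquad \Str(\alpha T)=\alpha\Str T,\qquad \kappa(\alpha T)=(-1)^{|\alpha|}\alpha\,\kappa(T).
\]
Parts (2) and (3), and the last sentence of (1), remain valid.

\subsection{The Pfaffian}
Let $Q$ be an odd skew differential of degree one on $L$. Then $\dq=\wh Q+\Delta$ is a differential on $\Sym L$. In this subsection we assume that $Q$ vanishes on $L_-$. By \eqref{eq:Tuv}, the action $S=\kappa(Q)$ then lies in $\Lambda^2L_-$ and is nilpotent. Let $p:\Sym L\to\Ltop L_-$ be the projection, and set
\[
\pf Q=p(e^S).
\]
This is multiplicative under direct sums. If $(z_i)$ is a basis of $L_-$ and $(z_i^\vee)$ is the dual basis of $L_+$, the classical identity for Pfaffians reads
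\begin{equation}\label{eq:pfsq}
\pf Q=c\,z_1\cdots z_m,\qquad c^2=\det\ip{Qz_i^\vee,z_j^\vee}.
\end{equation}

\begin{lemma}\label{lem:berezin}
\begin{enumerate}
\item The inclusion of $\Ltop L_-$ and the map $p\,e^S$ are part of a deformation retraction of $(\Sym L,\dq)$ onto $\Ltop L_-$.
\item Suppose that $Q:L_+\to L_-$ is invertible, and let $P$ be its inverse, extended by zero. Then $p\,e^S=\pf Q\cdot\ev_0e^{-\Delta_P}$, where $\ev_0$ takes the constant term.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:rules} gives $e^{-S}\Delta e^S=\dq$, and $e^S$ acts as the identity on $\Ltop L_-$. For (1) we may therefore assume $Q=0$. The parity operator $\sigma$, equal to $\pm1$ on $L_\pm$, is skew. On $\Sym^iL_+\otimes\Lambda^jL_-$ we have
\[
[\Delta,\kappa(\sigma)]=i-j+\rk L_- .
\]
This number vanishes only on $\Ltop L_-$. Dividing $\kappa(\sigma)$ by it on the other summands gives the homotopy.

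For (2), the operator $P$ is symmetric, and Lemma \ref{lem:rules}(1) gives $e^{-\Delta_P}\dq=\wh Qe^{-\Delta_P}$. Thus both sides vanish on the image of $\dq$. Both vanish on the ideal generated by $L_+$, and they agree on $1$. For $y\in L_+$ and $O\in\Lambda L_-$ we have $\dq(yO)=(Qy)O+\partial_yO$. Since $Q$ maps onto $L_-$, induction on the polynomial degree shows that the two sides agree on $\Lambda L_-$.
\end{proof}

\subsection{Superconnections on finite-dimensional families}
We now allow any odd skew differential $Q$ of degree one. A \emph{skew superconnection} is an odd operator of total degree one of the form $\cA=Q+\nabla+a$, where $\nabla$ is a skew connection and $a$ is a sum of forms of positive degree with values in skew operators. Define
\begin{equation}\label{eq:bA}
\bA(\cA)=\wh\cA+\Delta-\kappa(\cA^2).
\end{equation}
This is a superconnection on $\Sym L$ with zero-form part $\dq$.

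\begin{lemma}\label{lem:super}
\begin{enumerate}
\item $\bA(\cA)^2=-\frac12\Str(\cA^2)$, and this is a scalar two-form.
\item If $\cA$ and $\cA+a$ are skew superconnections with the same $Q$, then
\[
e^{-\kappa(a)}\,\bA(\cA)\,e^{\kappa(a)}=\bA(\cA+a)+\tfrac12\Str a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=\cA^2$. The operators $\wh\cA$ and $\Delta$ commute, and the odd element $\kappa(F)$ squares to zero. By Lemma \ref{lem:rules} and the Bianchi identity,
\[
\bA(\cA)^2=\wh F+\kappa([\cA,F])-\big(\wh F+\tfrac12\Str F\big)=-\tfrac12\Str F .
\]
The $k$-form part of $F$ shifts the degree of $L$ by $2-k$, so it has no supertrace unless $k=2$.

For (2), the element $\kappa(a)$ is even and nilpotent. We have
\[
[\bA(\cA),\kappa(a)]=\wh a+\tfrac12\Str a-\kappa([\cA,a]),\qquad
\tfrac12[\wh a,\kappa(a)]=-\kappa(a^2),
\]
and further commutators with $\kappa(a)$ vanish. The claim follows from $(\cA+a)^2=F+[\cA,a]+a^2$.
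\end{proof}

\section{The Pfaffian line bundle construction}\label{sec:pf}

\subsection{Families of free theories}\label{sec:families}
Let $M\to B$ be a smooth fiber bundle whose fibers $M_b$ are closed $n$-manifolds.

\begin{definition}
A \textbf{family of free theories} consists of the following data.
\begin{enumerate}
\item A finite-rank graded bundle $E\to M$ with a pairing as in Section \ref{sec:finite}. We write $\sL_b$ for the space of smooth $E$-valued half-densities on $M_b$, paired by integration.
\item A smooth family $Q$ of odd skew differential operators on $\sL_b$, of degree one and order $r\ge1$, such that $Q^2=0$ and the principal symbol complex is exact away from the zero section.
\end{enumerate}
\end{definition}

Write $Q_\pm$ for the restriction of $Q$ to $\sL_\pm$. The form $\ip{Qx,y}$ is antisymmetric on $\sL_+$ and symmetric on $\sL_-$. These are the fermionic and the bosonic parts of the action. A free fermion is thus the same as an elliptic operator which is antisymmetric as a bilinear form. A family of Dirac operators $D^+:\sV^+\to\sV^-$ gives the example
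\begin{equation}\label{eq:dirac}
\sL_+=\sV^+\oplus(\sV^-)^!,\qquad \sL_-=\sV^-\oplus(\sV^+)^!,\qquad Q=D^+\oplus-(D^+)^!,
\end{equation}
where $!$ denotes sections of the dual bundle, or the formal transpose. Up to sign conventions, this is the theory of \cite{Rab}.

Choose a Hermitian metric and a unitary connection on each $E_+^i$, and give $E_-$ the dual ones. Together with a horizontal distribution on $M$, they define an $L^2$ product and a skew unitary connection $\nabla$ on $\sL$. We have $(x,y)=\ip{Jx,y}$ for an antiunitary involution $J$ exchanging $\sL_+$ and $\sL_-$. Skewness of $Q$ gives
\begin{equation}\label{eq:J}
Q^*x=(-1)^{|x|}JQJx .
\end{equation}
It follows that $Q^*$ and $H=[Q,Q^*]$ are symmetric, and that $H$ commutes with $J$.

A family of operators $T_b$ is \emph{smooth} if $(b,x)\mapsto T_bx$ is smooth in local trivializations. It is \emph{admissible} if it is smooth and has a smooth transpose. It is \emph{smoothing} if it has a smooth kernel on $M\times_BM$. Smoothing families form an ideal in the algebra of admissible families, and both classes are stable under $[\nabla_X,\cdot]$.

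\subsection{Spectral cutoffs}
For $\lambda>0$, let $U_\lambda\subset B$ be the set where $\lambda$ is not an eigenvalue of $H$. Let $\Pi_\lambda$ be the projection onto the sum $K_\lambda$ of the eigenspaces below $\lambda$. We use the following standard facts; see \cite[Chapter 1]{Gil} and, for $r=1$, \cite[Chapters 2 and 9]{BGV}.
\begin{enumerate}
\item[(A1)] The $U_\lambda$ form an open cover of $B$. On $U_\lambda$, the family $\Pi_\lambda$ is smoothing and of finite rank, and $H^{-1}(1-\Pi_\lambda)$ is admissible.
\item[(A2)] The family $e^{-sH}$ is smoothing and depends smoothly on $s>0$. For a smooth family $A$ of differential operators, $\Tr(Ae^{-sH})$ has an asymptotic expansion as $s\to0$ in powers $s^{(j-n-\operatorname{ord}A)/2r}$, $j\ge0$. The coefficients are fiber integrals of local densities, and the expansion can be differentiated in $b$.
\end{enumerate}
In particular $P_t$ is admissible, because it differs from $Q^*H^{-1}(1-\Pi_\lambda)$ by a smoothing family. It is symmetric, and $[Q,P_t]=1-e^{-tH}$.

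If $h(\eps)=\sum_{\alpha<0}h_\alpha\eps^\alpha+g\log\eps+h_0+o(1)$ with a finite sum, set $\LIM h=h_0-\gamma g$, where $\gamma$ is Euler's constant. With this normalization the zeta-regularized product $\delta$ of a sequence of positive eigenvalues $\mu_j$ is given by
\begin{equation}\label{eq:zeta}
\log\delta=-\LIM\int_\eps^\infty\sum_je^{-s\mu_j}\,\frac{ds}s .
\end{equation}
Let $\delta_{\pm,\lambda}$ be the regularized product of the eigenvalues of $Q_\pm^*Q_\pm$ above $\lambda$. By the Hodge decomposition, the corresponding heat sums are integer combinations of the traces of $e^{-sH}(1-\Pi_\lambda)$ on the components $\sL^i_\pm$. Hence $\delta_{\pm,\lambda}$ is a smooth positive function on $U_\lambda$. We write $\delta_\pm$ for the product of all the nonzero eigenvalues.

Put $\cH=\ker H$. Since $\dim\cH$ is upper semicontinuous, it is locally constant on a dense open set $B^\circ\subset B$. Near any point of $B^\circ$ we have $\cH=K_\lambda$ for small $\lambda$.

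\subsection{The determinant line bundle}
We recall the construction of \cite{Qu,BF1}, in the form given in \cite[\S9.7]{BGV}. Let $D^+:\sV^+\to\sV^-$ be an elliptic family with adjoint $D^-$, and define $U_\lambda$, $\Pi_\lambda$ and $K_\lambda^\pm$ using $D^2$. Over $U_\lambda$,
\[
\Det D=\Ltop K_\lambda^-\otimes(\Ltop K_\lambda^+)^{-1}.
\]
For $\lambda<\mu$, let $(u_i)$ be a basis of the orthogonal complement of $K_\lambda^+$ in $K_\mu^+$. The transition map is
\[
\frac wv\longmapsto\frac{w\wedge D^+u_1\wedge\dots\wedge D^+u_m}{v\wedge u_1\wedge\dots\wedge u_m}.
\]
The section $\det D^+$ is $\det(D^+|K^+_\lambda)$ on $U_\lambda$ if the index is zero, and is zero otherwise. The squared Quillen norm is the squared $L^2$ norm times the regularized product of the eigenvalues of $D^-D^+$ above $\lambda$. The Bismut--Freed connection is the connection induced by $\Pi_\lambda\nabla\Pi_\lambda$ plus the one-form
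\begin{equation}\label{eq:BF}
X\longmapsto\LIM\int_\eps^\infty\Tr\big([\nabla_X,D^+]D^-e^{-sD^2}(1-\Pi_\lambda)\big)\,ds .
\end{equation}
The references treat first-order operators. In higher order we take the same formulas as definitions; their compatibility with the transition maps is a finite-dimensional identity. In particular they apply to $\sD^+:\sL_+\to\sL_-$.

\subsection{The Pfaffian line bundle and the Pfaffian section}

\begin{lemma}\label{lem:nu}
On $U_\lambda$ we have $\nu=\sum_ii\,\rk K^i_{\lambda,-}+\rk(Q|K_{\lambda,-})$.
\end{lemma}

\begin{proof}
Decompose $K_{\lambda,-}=\cH_-\oplus QK_{\lambda,+}\oplus Q^*K_{\lambda,+}$. The form $\ip{Q^*x,y}$ is nondegenerate on the second summand: take $y=JQ^*x$ and use \eqref{eq:J}. It pairs degree $i$ with degree $-i$, so the degrees of a homogeneous basis of this summand add up to zero. Likewise, $\ip{Qx,y}$ is nondegenerate on the third summand and pairs degree $i$ with degree $-2-i$. There the degrees add up to minus the dimension, and that dimension is $\rk(Q|K_{\lambda,-})$.
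\end{proof}

For the rest of this section, assume that $\nu$ is constant. By Lemma \ref{lem:nu},
\[
Z_\lambda=\ker Q\cap K_{\lambda,-},\qquad Y_\lambda=Q^*K_{\lambda,+},\qquad N_\lambda=JZ_\lambda\oplus Z_\lambda
\]
are smooth bundles on $U_\lambda$, and $K_{\lambda,-}=Z_\lambda\oplus Y_\lambda$. The bundle $N_\lambda$ contains $\cH$ and is preserved by $Q$, $Q^*$ and $J$. The differential vanishes on its odd part, so Lemma \ref{lem:berezin} applies to it. A double subscript $\lambda\mu$ will denote the analogous bundle for the eigenvalues between $\lambda$ and $\mu$. Thus $N_\mu=N_\lambda\oplus N_{\lambda\mu}$, with $N_{\lambda\mu}$ acyclic.

\begin{definition}
The \textbf{Pfaffian line bundle} $\Pf Q$ is $\Ltop Z_\lambda$ over $U_\lambda$, with transition maps $\omega\mapsto\omega\cdot\pf(Q|N_{\lambda\mu})$. The \textbf{Pfaffian section} $\pf Q$ is $\pf(Q|N_\lambda)$ over $U_\lambda$.
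\end{definition}

Both are well defined because Pfaffians are even and multiplicative. Taking $\lambda$ small identifies $(\Pf Q)_b$ with $\Ltop\cH_{b,-}$.

\begin{proposition}\label{prop:square}
There is a canonical isomorphism $\Psi:(\Pf Q)^{\otimes2}\to\Det\sD$.
\end{proposition}

\begin{proof}
For a basis $w$ of $K_{\lambda,-}$ with dual basis $w^\vee$ of $K_{\lambda,+}$, put
\[
[w]=\frac{w_1\wedge w_2\wedge\cdots}{w_1^\vee\wedge w_2^\vee\wedge\cdots}\in\Det\sD .
\]
A change of basis multiplies $[w]$ by the square of its determinant. Choose a basis $z$ of $Z_\lambda$ and a basis $y$ of $Y_\lambda$ which is orthonormal for the symmetric form $\ip{Q\,\cdot,\cdot}$. Set
\[
\Psi\big((z_1\cdots z_m)^{\otimes2}\big)=\delta_{-,\lambda}^{-1}\,[z,y].
\]
This is independent of the bases and is a smooth isomorphism over $U_\lambda$.

Let $\tilde z,\tilde y$ be such bases for $Z_{\lambda\mu},Y_{\lambda\mu}$, and write $\pf(Q|N_{\lambda\mu})=c\prod\tilde z_i$. We have $\sD\tilde z_i^\vee=Q\tilde z_i^\vee$. Also $\tilde y_i^\vee=Q\tilde y_i$, so $\sD\tilde y_i^\vee=H\tilde y_i$. By \eqref{eq:pfsq}, the transition map of $\Det\sD$ sends $[z,y]$ to
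\[
c^2\det(H|Y_{\lambda\mu})\,[z,\tilde z,y,\tilde y].
\]
Since $\det(H|Y_{\lambda\mu})=\delta_{-,\lambda}/\delta_{-,\mu}$, the local isomorphisms glue.
\end{proof}

We give $\Pf Q$ the metric $\|\cdot\|_\Qu$ and the connection $\BF$ whose squares correspond to those of $\Det\sD$ under $\Psi$. Over $B^\circ$, let $\nabla^\cH$ be the connection on $\Ltop\cH_-$ obtained by projecting $\nabla$, and let $\theta_\infty$ be the form in \eqref{eq:conn} with $t=\infty$.

\begin{lemma}\label{lem:regular}
At every point of $B$, $\|\omega\|_\Qu^2=(\delta_+/\delta_-)^{1/2}\|\omega\|^2_{L^2}$ for $\omega\in\Ltop\cH_-$. Over $B^\circ$, $\BF=\nabla^\cH+\theta_\infty$.
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $H$ on $\sL_+$ have regularized product $\delta_+\delta_-$. Together with the factor $\delta_-^{-1}$ in $\Psi$, this gives the first formula.

Over $B^\circ$, put
\[
\beta_\pm(X)=\LIM\int_\eps^\infty\Tr(Q_\pm'Q_\pm^*e^{-sH})\,ds,
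\]
so that $2\theta_\infty=\beta_+-\beta_-$. We have $\sD^+=Q_++Q_-^*$, and operators of nonzero degree are traceless. Hence the form \eqref{eq:BF} for $\sD$, with $\lambda$ small, is $\beta_++\overline{\beta_-}$.

Let $e=Q_-Q_-^*H^{-1}$ be the projection onto the image of $Q_-$; it is admissible over $B^\circ$. Its derivative $e'$ is off-diagonal with respect to $e$. Since $Qe=0=eQ^*$, we also have $eH'e=e(Q_-Q_-^*)'e$. Duhamel's formula therefore gives
\[
X\Tr(e\,e^{-sH})=-2s\operatorname{Re}\Tr(Q_-'Q_-^*e^{-sH}).
\]
By \eqref{eq:zeta}, $d\log\delta_-=\beta_-+\overline{\beta_-}$. The pullback of the Bismut--Freed connection under $\Psi$ is thus the square of $\nabla^\cH$ plus
\[
\beta_++\overline{\beta_-}-d\log\delta_-=2\theta_\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dirac}
For the theory \eqref{eq:dirac} there is an isomorphism $\Det D\cong\Pf Q$ which takes $\det D^+$ to $\pf Q$ and preserves the metrics and connections.
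\end{lemma}

\begin{proof}
Here $Z_\lambda=(K_\lambda^+)^\vee\oplus K_\lambda^-$, in terms of the spectral bundles of $D$. Use the map
\[
\frac{w_1\wedge\dots\wedge w_k}{v_1\wedge\dots\wedge v_m}\longmapsto v_1^\vee\cdots v_m^\vee\,w_k\cdots w_1 .
\]
By \eqref{eq:Tuv}, the action on any spectral piece is $\sum u_i^\vee\cdot D^+u_i$, where $(u_i)$ is a basis of its component in $\sV^+$. When the components in $\sV^\pm$ have equal rank, the Pfaffian is $\prod_i(u_i^\vee\cdot D^+u_i)$; otherwise it is zero. So the map respects the transition maps and the sections.

Next, $Q_-=0$, and $Q_+$ is the sum of $D^+$ and minus its transpose. Hence $\delta_+^{1/2}$ is the regularized determinant of $D^-D^+$, and $\theta_\infty$ is the form \eqref{eq:BF} for $D$ with $\lambda$ small. Lemma \ref{lem:regular} and the density of $B^\circ$ finish the proof.
\end{proof}

\section{The infinite-dimensional case}\label{sec:infinite}

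\subsection{The bundle of quantum observables}
Let $\Sym^j\sL_b$ be the space of smooth graded-symmetric sections on $M_b^j$. Its smooth sections over $B$ are the smooth sections on the $j$-fold fiber product of $M$. Set
\[
\Obq=\Big(\bigoplus_{j\ge0}\Sym^j\sL,\ \dq=\wh Q+\Delta\Big).
\]
Sections of $\Obq$ are required to have locally bounded polynomial degree.

An admissible family acts on each variable of such a section. So $\wh T$ and $\Delta_W$ are defined for admissible $T$ and $W$. The observable $\kappa(T)$ is defined when $T$ is skew and smoothing. With these restrictions Lemma \ref{lem:rules} remains true. Its identities are between continuous operators, and products of linear observables span a dense subspace of each $\Sym^j\sL_b$.

Consequently \eqref{eq:bA} and Lemma \ref{lem:super} hold, with the same proof, for superconnections with admissible coefficients, \emph{provided that $\cA^2$ and $a$ are smoothing}. The superconnection $Q+\nabla$ does not in general have smoothing curvature. Correcting it is the first step in the proof of Theorem \ref{thm:conn}.

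\subsection{Applications}
Before giving the proofs, we record some consequences of the theorems and show that their hypotheses are needed.

\begin{remark}
For a scalar field, $\sL_-$ lies in degree $-1$, so $\nu=-\dim\ker Q_-$. Theorem \ref{thm:line} shows that $\shObq$ has no finite-rank model near any point where this kernel jumps.

For Chern--Simons theory linearized at a flat orthogonal bundle $V$ on a closed oriented three-manifold, $\sL=\Omega^\bullet(V)[2]$ and $\nu=b_0(V)-b_1(V)$. On $S^1\times S^2$ this always vanishes. The observables then form a line bundle, even in families where all four Betti numbers jump. On the three-torus with holonomy in $SO(2)$, $\nu$ is $-4$ at the trivial connection and $0$ elsewhere, so they do not.

At an acyclic point, Lemma \ref{lem:regular} gives $\|\Phi(1)\|_\Qu=(\delta_+/\delta_-)^{1/4}$. This is Schwarz's expression for the partition function in terms of analytic torsion \cite{Sch}.
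\end{remark}

\begin{remark}
For a family of Dirac operators, $\bA_t^2$ is the curvature of $\Det D$. For geometric families, its Chern form is therefore the two-form part of the families index density \cite{BF2}, up to the sign convention for $\Det$. Theorem \ref{thm:conn}(2), applied to $O=1$, gives
\[
\BF_X\det D^+=\tfrac12\Phi\big(\kappa(e^{-tH}Q'+Q'e^{-tH})\big)+\theta_t(X)\det D^+ .
\]
This writes the derivative of the partition function as the expectation value of a smoothed current, and it remains valid at the zeros of $\det D^+$.
\end{remark}

\begin{remark}\label{rem:sharp}
(i) The term of \eqref{eq:conn} which raises polynomial degree cannot be avoided. If a connection commutes with $\dq$ and preserves the constants, then $\pf Q=\Phi(1)$ satisfies a homogeneous linear differential equation along every path. It must then vanish either nowhere or everywhere.

(ii) Theorem \ref{thm:fermion}(1) fails for an acyclic scalar field. Choose $\xi\in\sL_-$ and $x\in\sL_+$ with $\ip{\xi,x}=1$ and $Q\xi=\mu x$, $\mu\ne0$. Since $\dq(\xi x^j)=\mu x^{j+1}+jx^{j-1}$, the observable $1$ is cohomologous to $(-\mu)^jx^{2j}/(2j-1)!!$. Its squared Fock norm is at most $(2j+1)(|\mu|\,\|x\|_\eps^2)^{2j}$. So the infimum is zero for all small $\eps$.

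(iii) Theorem \ref{thm:fermion}(2) fails for $n=0$. If $\sL_-$ is a line bundle, then $\Pf Q\cong\sL_-$, while the degree zero part of $\Obq$ is $\mathbb C\oplus\sL_-$. The asserted curvature would force $c_1(\sL_-)=2c_1(\sL_-)$ in de Rham cohomology.
\end{remark}

\subsection{Proof of Theorem \ref{thm:line}}
We begin by reducing to finite rank.

\begin{lemma}\label{lem:reduce}
Let $N\subset K_\lambda$ be a graded subbundle over $U_\lambda$ which contains $\cH$ and is preserved by $Q$, $Q^*$ and $J$. Let $\Pi_N$ be the orthogonal projection onto $N$, and put $P_N=Q^*H^{-1}(1-\Pi_N)$. Then the inclusion of $(\Sym N,\dq)$ into $\Obq$ and the map
\[
\pi_N=\Sym(\Pi_N)\,e^{-\Delta_{P_N}}
\]
are part of a deformation retraction.
\end{lemma}

\begin{proof}
Both $\Pi_N$ and $P_N$ are admissible and symmetric, and $[Q,P_N]=1-\Pi_N$. By Lemma \ref{lem:rules}(1),
\[
e^{-\Delta_{P_N}}\,\dq\,e^{\Delta_{P_N}}=\wh Q+\Delta_{\Pi_N},\qquad
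[\wh Q+\Delta_{\Pi_N},\wh{P_N}]=\wh{1-\Pi_N}.
\]
The exponentials are finite sums on each observable, and they fix $\Sym N$. On $\Sym^j\sL$ the operator $\wh{1-\Pi_N}$ is diagonalizable, with eigenvalues in $\{0,\dots,j\}$, and the projection onto its kernel is $\Sym(\Pi_N)$. Dividing $\wh{P_N}$ by the eigenvalue on the other eigenspaces gives a homotopy for $\wh Q+\Delta_{\Pi_N}$. Conjugating back proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Assume (a). Lemmas \ref{lem:reduce} and \ref{lem:berezin}(1), applied to $N_\lambda$, compose to a deformation retraction $(\iota_\lambda,\Phi_\lambda,\eta_\lambda)$ of $\Obq|U_\lambda$ onto $\Ltop Z_\lambda$. Its projection is
\[
\Phi_\lambda=p\,e^{\kappa(Q|N_\lambda)}\,\pi_{N_\lambda}.
\]
By the proof of Lemma \ref{lem:nu}, $\Ltop Z_\lambda$ lies in degree $\nu$. Clearly $\Phi_\lambda(1)=\pf(Q|N_\lambda)$.

On $U_\lambda\cap U_\mu$ we have $P_{N_\lambda}=P_{N_\mu}+P$, where $P$ inverts $Q$ on $N_{\lambda\mu}$. In terms of $\Sym N_\mu=\Sym N_\lambda\otimes\Sym N_{\lambda\mu}$, it follows that
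\[
\pi_{N_\lambda}=(1\otimes\ev_0e^{-\Delta_P})\,\pi_{N_\mu}.
\]
Lemma \ref{lem:berezin}(2) now gives $\Phi_\mu=\Phi_\lambda\cdot\pf(Q|N_{\lambda\mu})$. So the $\Phi_\lambda$ glue to a map $\Phi$ with values in $\Pf Q$.

Choose a partition of unity $\rho_\lambda$ subordinate to the $U_\lambda$, and put
\[
\iota=\sum\rho_\lambda\iota_\lambda,\qquad \eta=\sum\rho_\lambda\eta_\lambda(1-\iota\Phi).
\]
Then $\Phi\iota=1$, and
\[
[\dq,\eta]=\sum\rho_\lambda(1-\iota_\lambda\Phi)(1-\iota\Phi)=1-\iota\Phi .
\]
With Proposition \ref{prop:square}, this proves (b) and the final assertions of the theorem. That (b) implies (c) is immediate.

Assume (c), and work on an open subset of some $U_\lambda$ on which $\shObq$ is quasi-isomorphic to a bounded complex $C$ of finite-rank bundles. By Lemma \ref{lem:reduce}, $\shObq$ is also equivalent to the sheaf of sections of $\Sym K_\lambda$. The stalks of the latter are increasing unions of bounded complexes of finite free modules, filtered by polynomial degree. Hence its derived restriction to a point $b$ is its ordinary fiber, and $C_b\simeq\Sym K_{\lambda,b}$.

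The part already proved, applied over the point $b$, shows that $C_b$ has one-dimensional cohomology, located in degree $\nu(b)$. For each $j$ the condition $H^j(C_b)=0$ is open in $b$. Since $C$ is bounded, $\nu$ is locally constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conn}}

\begin{lemma}\label{lem:smoothing}
For each $t>0$ there is a skew superconnection
\[
\cA_t=Q+\nabla+a_1+a_2+\cdots
\]
with smoothing curvature, where $a_k$ is an admissible $k$-form and $a_1(X)=\frac12(P_tQ'-Q'P_t)$. The differences $\cA_{t}-\cA_{u}$ are smoothing. Over $B^\circ$ the same statements hold with the value $t=\infty$ allowed.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo smoothing families. Suppose that the curvature $F$ of $Q+\nabla+a_1+\dots+a_{k-1}$ is smoothing in form degrees below $k$. For $k=1$ this holds because $Q^2=0$. Let $F_k$ be the $k$-form part of $F$. It is even, skew and admissible, and the $k$-form part of the Bianchi identity gives $[Q,F_k]\equiv0$. Define
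\[
a_k=-\tfrac12(P_tF_k+F_kP_t).
\]
This is odd and of total degree one. It is skew because $P_t$ is symmetric. Since $[Q,P_t]\equiv1$, we have $[Q,a_k]\equiv-F_k$. Adding $a_k$ leaves the curvature unchanged in form degrees below $k$, and replaces $F_k$ by $F_k+[Q,a_k]\equiv0$. The recursion ends at $k=\dim B$.

For $k=1$ we have $F_1(X)=Q'$. Moving the one-form past the odd operator $P_t$ gives the stated formula for $a_1$. Since $P_t\equiv P_u$, induction on $k$ gives $\cA_t\equiv\cA_u$. Over $B^\circ$, the family $P_\infty-P_t=Q^*H^{-1}e^{-tH}$ is smoothing as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By (A2), $\theta_t$ is a smooth one-form on $B$. Define
\[
\bA_t=\bA(\cA_t)+\theta_t .
\]
Put $\tilde\nabla=\nabla+a_1$. Using $[Q,Q']=0$ and $[Q,P_t]=1-e^{-tH}$, we find that the one-form part of $\cA_t^2$ is given by
\begin{equation}\label{eq:F1}
[\tilde\nabla_X,Q]=\tfrac12\big(e^{-tH}Q'+Q'e^{-tH}\big).
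\end{equation}
As $\kappa$ anticommutes with one-forms, the one-form part of $\bA_t$ is \eqref{eq:conn}. By Lemma \ref{lem:super}(1), $\bA_t^2$ is the scalar two-form
\[
\Omega=d\theta_t-\tfrac12\Str(\cA_t^2).
\]
The one-form part of this identity says that $\nabla^q$ commutes with $\dq$. The two-form part says that $(\nabla^q)^2-\Omega$ is a commutator with $\dq$. So $\nabla^q$ induces a connection with curvature $\Omega$ on the cohomology sheaves of $\shObq$.

Next we compare different values of $t$. Let $a=\cA_u-\cA_t$. Only its one-form part preserves the degree of $\sL$, so only that part has a supertrace, and
\[
\tfrac12\Str a(X)=-\tfrac12\Str\big(Q'(P_u-P_t)\big)=\theta_u(X)-\theta_t(X).
\]
By Lemma \ref{lem:super}(2), $e^{-\kappa(a)}\bA_te^{\kappa(a)}=\bA_u$. Such a conjugation changes the one-form part by a commutator with $\dq$. It therefore does not change the connection on cohomology.

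We now compute that connection over $B^\circ$, where we may take $t=\infty$. In \eqref{eq:F1}, $e^{-tH}$ then becomes the projection $\Pi$ onto $\cH$. Let
\[
\nabla^\circ=\Pi\tilde\nabla\Pi+(1-\Pi)\tilde\nabla(1-\Pi).
\]
This connection is skew because $\Pi$ is symmetric. The difference $c=\nabla^\circ-\tilde\nabla=(2\Pi-1)[\tilde\nabla,\Pi]$ is smoothing and off-diagonal, so $\Str c=0$. By Lemma \ref{lem:super}(2), $\bA_\infty$ is conjugate to $\bA(\cA_\infty+c)+\theta_\infty$. Since $Q\Pi=\Pi Q=0$, equation \eqref{eq:F1} gives
\[
[\nabla_X^\circ,Q]=\Pi Q'\Pi=0 .
\]
The one-form part of the new superconnection is thus $\wh{\nabla^\circ}+\theta_\infty$.

We have $\Pi a_1\Pi=0$, because $P_\infty\Pi=\Pi P_\infty=0$. Hence $\wh{\nabla^\circ}+\theta_\infty$ preserves $\Ltop\cH_-\subset\Obq$ and restricts there to $\nabla^\cH+\theta_\infty$. On each component of $B^\circ$ the function $\nu$ is constant, and $\Phi$ is the identity on $\Ltop\cH_-$. By Lemma \ref{lem:regular}, the connection on cohomology over $B^\circ$ is $\BF$.

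It follows that $\Omega=\frac12\operatorname{curv}(\Det\sD,\BF)$ on $B^\circ$. Both sides are smooth on $B$ and $B^\circ$ is dense, so (1) follows. If $\nu$ is constant, then $\nabla^q$ induces a smooth connection on $\Pf Q$ over all of $B$. It agrees with $\BF$ on $B^\circ$, hence everywhere. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:fermion}}

\begin{proof}[Proof of (1)]
Fix $b\in B$. The degree zero observables are $\Lambda\sL_{b,-}$. The Fock norm is the one for which products of distinct members of an orthonormal basis are orthonormal. By Theorem \ref{thm:line}, the exact elements of degree zero form the kernel of $\Phi_b$. So the infimum in the statement is a quotient norm on the line $(\Pf Q)_b$, and it suffices to compute it on one generator.

On the eigenspace of $H$ in $\sL_{b,-}$ with eigenvalue $\mu>0$, the map $\jmath=\mu^{-1/2}JQ^*$ is antiunitary. By \eqref{eq:J}, $\jmath^2=-1$. Hence $\sL_{b,-}$ has an $L^2$-orthonormal eigenbasis consisting of zero modes $z_1,\dots,z_q$ and pairs $u_j$, $v_j=\jmath u_j$ with eigenvalue $\mu_j>0$. For $P=Q^*H^{-1}$ we have $\Delta_P(u_jv_j)=\mu_j^{-1/2}$, and $\Delta_P$ contracts no other pair of basis vectors.

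Put $\omega=z_1\cdots z_q$. Computing $\Phi_b$ with a small cutoff gives
\[
\Phi_b\Big(\omega\prod_{j\in I}u_jv_j\Big)=\prod_{j\in I}(-\mu_j^{-1/2})\ \omega
\]
for every finite set $I$, and $\Phi_b$ vanishes on the other monomials. The monomials are orthogonal for $\|\cdot\|_\eps$. Their span is dense in the smooth topology, in which both $\Phi_b$ and the norm are continuous. Set $g(\mu)=\eps^{1/2}(1+\eps\mu/\ell)^{\ell/2}$. The functional $\Phi_b/\omega$ then has squared norm
\[
g(0)^{-q}\prod_j\big(1+\mu_j^{-1}g(\mu_j)^{-2}\big).
\]
The quotient norm of $\omega$ is the reciprocal of the norm of this functional. With $f(u)=\log\big(1+u^{-1}(1+u/\ell)^{-\ell}\big)$, we obtain
\[
\log\inf_G\|\omega+\dq G\|_\eps^2=\frac q2\log\eps-\frac12\sum_\mu f(\eps\mu).
\]
Here $\mu$ runs over the nonzero eigenvalues of $H$ on $\sL_{b,-}$, with multiplicity.

By (A2), $\Tr_{\sL_-}e^{-sH}=\sum_{\alpha\le0}c_\alpha s^\alpha+O(s^{1/2r})$, with local coefficients $c_\alpha$. Lemma \ref{lem:product} applies, with constant term $c_0-q$. It shows that the last display equals $-w_\eps+\frac12\log\delta_++o(1)$, where
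\[
w_\eps=\frac12\sum_{\alpha<0}C_\alpha c_\alpha\eps^\alpha-\frac12c_0\log\eps .
\]
Finally, $\|\omega\|_\Qu^2=\delta_+^{1/2}$ by Lemma \ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume $\sL\neq0$. Lemma \ref{lem:trivial} provides a flat unitary connection on $\sL_-$. Transporting it to $\sL_+$ by $J$ gives a flat skew connection $\nabla^\flat$ on $\sL$, which differs from $\nabla$ by an admissible one-form. If $\nabla$ is flat, one can take $\nabla^\flat=\nabla$. In this proof $P=P_t$, and a prime denotes $[\nabla^\flat_X,\cdot]$.

On $\sL_-$ we have $QP\equiv1$, and so $QP'\equiv-Q'P$. On $\sL_+$ we have $PQ\equiv1$. Hence the skew operator $T=Q'+QP'Q$ is smoothing, and we can define a connection on $\Obq$ by
\[
\cD_X=\wh{\nabla^\flat_X}+\wh{QP'}+\Delta_{P'}+\kappa(T).
\]
By Lemma \ref{lem:rules}, the commutators of these four terms with $\dq$ are
\[
\wh{Q'},\qquad \wh{QP'Q}-\Delta_{[Q,P']},\qquad \Delta_{[Q,P']},\qquad -\wh T .
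\]
They add up to zero, so $\cD$ commutes with $\dq$.

For a section $x$ of $\sL$, introduce the operators
\[
\xi_x=[\dq,x]=Qx+\partial_x,\qquad \chi_x=x-\xi_{Px}.
\]
From the definition, $[\cD_X,x]=\nabla^\flat_Xx+\xi_{P'x}$. Since $\dq$ commutes with $\cD_X$ and with every $\xi_y$, we get
\[
[\cD_X,\xi_x]=\xi_{\nabla^\flat_Xx},\qquad [\cD_X,\chi_x]=\chi_{\nabla^\flat_Xx}.
\]
As $\nabla^\flat$ is flat, the curvature $R$ of $\cD$ commutes with all $\xi_x$ and $\chi_x$. It therefore commutes with all multiplications $x$ and all derivations $\partial_x$. Thus $R(1)$ is killed by every $\partial_x$, so it is a scalar. Then $R$ acts as this scalar on products of linear observables, and by continuity on all of $\Obq$.

The connection which $\cD$ induces on $\Pf Q$ differs from $\BF$ by a one-form, which we subtract from $\cD$. The result still commutes with $\dq$ and has scalar curvature, and that scalar must now be the curvature of $\BF$. By Theorem \ref{thm:conn}(2), the result differs from $\nabla^q$ by a one-form $C$ with values in cochain maps such that $\Phi C\iota=0$. Since $\iota\Phi$ is homotopic to the identity, $C$ is null-homotopic.
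\end{proof}

\appendix
\section{Two analytic lemmas}\label{sec:app}

\begin{lemma}\label{lem:product}
Let $\ell\geq1$ be an integer and $f(u)=\log\big(1+u^{-1}(1+u/\ell)^{-\ell}\big)$. Let $\mu_j$ be positive numbers such that, as $s\to0$,
\[
\Theta(s)=\sum_je^{-s\mu_j}=\sum_{-\ell\le\alpha\le0}h_\alpha s^\alpha+O(s^\tau),
\]
where the sum over $\alpha$ is finite and $\tau>0$. Let $\delta$ be their regularized product. There are constants $C_\alpha$, depending only on $\alpha$ and $\ell$, such that
\[
\sum_jf(\eps\mu_j)=\sum_{\alpha<0}C_\alpha h_\alpha\eps^\alpha-h_0\log\eps-\log\delta+o(1).
\]
\end{lemma}

\begin{proof}
Factor $u(u+\ell)^\ell+\ell^\ell=\prod_{i=0}^\ell(u+r_i)$. We claim that $\operatorname{Re}r_i>0$. Otherwise $u(1+u/\ell)^\ell=-1$ for some $u$ with $\operatorname{Re}u\ge0$. Then $|u|\le1$, so the argument of the left side has absolute value at most $\pi/2+1<\pi$, a contradiction.

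Frullani's integral now gives
\[
f(u)=\int_0^\infty e^{-su}\phi(s)\,\frac{ds}s,\qquad \phi(s)=1+\ell e^{-\ell s}-\sum_ie^{-r_is}.
\]
The function $\phi$ is bounded and tends to $1$ at infinity. The polynomials $u(u+\ell)^\ell$ and $\prod(u+r_i)$ differ only in their constant terms. So their roots have the same power sums up to order $\ell$, and $\phi(s)=O(s^{\ell+1})$ at zero. Hence, with absolute convergence,
\[
\sum_jf(\eps\mu_j)=\int_0^\infty\phi(s/\eps)\,\Theta(s)\,\frac{ds}s .
\]

Write $\Theta(s)=\sum_{\alpha<0}h_\alpha s^\alpha+h_0e^{-s}+\rho(s)$, so that $\rho$ is integrable against $ds/s$. The term $s^\alpha$ contributes $C_\alpha\eps^\alpha$, where $C_\alpha=\int_0^\infty\phi(s)s^{\alpha-1}ds$. The term $e^{-s}$ contributes $f(\eps)=-\log\eps+o(1)$. By dominated convergence, the contribution of $\rho$ tends to $\int_0^\infty\rho\,ds/s$. This equals $-\log\delta$ by \eqref{eq:zeta}, because $\LIM\int_\eps^\infty(\cdot)\,ds/s$ vanishes on $s^\alpha$ and on $e^{-s}$.
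\end{proof}

Let $\mathbf s$ be the space of rapidly decreasing sequences, with its standard inner product.

\begin{lemma}\label{lem:trivial}
Suppose $n\ge1$. Let $\sV\to B$ be the bundle of fiberwise half-densities with values in a Hermitian bundle $V\to M$ of positive rank. Then there is a smooth family of unitary isomorphisms $\sV_b\to\mathbf s$ with smooth inverse.
\end{lemma}

\begin{proof}
By an isometry we mean a smooth family of isometric maps with a smooth adjoint. Its range is an orthogonal direct summand. Put $\sT=B\times\mathbf s$. Eigenfunction expansion and Weyl's law identify the smooth sections of a nonzero Hermitian bundle on a closed $n$-manifold with $\mathbf s$. Reindexing gives $\mathbf s\oplus\mathbf s\cong\mathbf s\cong\mathbf s\,\wh\otimes\,\mathbf s$. All these identifications are unitary.

Choose countably many local unitary trivializations $g_i$ of $\sV$, and a locally finite family of real cutoff functions with $\sum\rho_i^2=1$. Then $v\mapsto(\rho_ig_iv)_i$ is an isometry $\sV\to\mathbf s\,\wh\otimes\,\sT\cong\sT$. Identify $\sV$ with its range, and let $e$ be the projection onto it. The shift
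\[
(v,t_1,t_2,\dots)\longmapsto\big(v+(1-e)t_1,\ et_1+(1-e)t_2,\ \dots\big)
\]
shows that $\sV\oplus\sT\cong\sT$.

Next we construct an isometry $\sT\to\sV$. We need a locally finite family of compact sets $C_i\subset B$ whose interiors cover $B$, together with sections of $M$ over the $C_i$ which have disjoint images and are constant in local trivializations. To obtain them, start from a countable cover by compact sets $A_k$ lying in a locally finite family of trivializing open sets, and treat the $A_k$ in turn. The sections chosen before stage $k$ have compact image, which meets each fiber in a finite set. So each $b\in A_k$ has a compact neighborhood over which some fixed nonempty open subset of the fiber avoids that image. Cover $A_k$ by the interiors of finitely many such neighborhoods, and choose constant sections at distinct points of the corresponding open subsets.

Thicken the sections to disjoint families of coordinate balls. Choose a real $\psi\in C_c^\infty(\mathbb R^n)$ with $\sum_{k\in\mathbb Z^n}\psi(x+k)^2=1$. Multiplication by $\psi$ embeds $C^\infty(\mathbb R^n/\mathbb Z^n)\cong\mathbf s$ isometrically in the functions supported in a ball. Its adjoint is multiplication by $\psi$ followed by periodization, which preserves smoothness. Transplanting this embedding to the $i$-th family of balls, using a unit section of $V$, gives an isometry $j_i:\sT\to\sV$ over $C_i$. The $j_i$ have orthogonal ranges. So $\sum\rho_ij_i$ is an isometry over $B$, for cutoff functions supported in the interiors of the $C_i$ with $\sum\rho_i^2=1$.

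Writing $\sV\cong\sV'\oplus\sT$, we conclude that
\[
\sV\cong\sV'\oplus\sT\oplus\sT\cong\sV\oplus\sT\cong\sT .\qedhere
\]
\end{proof}

\end{document}
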